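\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\MTX}{\mathcal{M}_T(X)}
\newcommand{\eps}{\varepsilon}
\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Density of ergodic measures and vague specification]{Up to orbit equivalence, density of ergodic measures is vague specification for Cantor minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Cantor minimal system which is not uniquely ergodic has dense ergodic measures if and only if it is orbit equivalent to a system with the vague specification property. This is a converse to the theorem of Bulda\u{g}, Jacelon, and Kwietniak, and it would be false with specification, weak specification, or almost specification in place of vague specification. More precisely, a simple dimension group with order unit comes from a Cantor minimal system with vague specification if and only if its state space is the Poulsen simplex and its order unit is indivisible. The system can be chosen to be a subshift of any finite positive entropy.

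The subshift is an intersection of systems of concatenations of words, and the words carry weights in the dimension group. Density of extreme states lets us leave a long prefix of each word free, which yields tracing. The remaining suffix is used to prescribe the dimension group.

As a consequence, we determine which $\cs$-algebras are crossed products of Cantor minimal systems with the vague specification property.
\end{abstract}

\maketitle

\section{Introduction}

The usual way of showing that ergodic measures are dense is to glue orbits together. Sigmund \cite{Sig74} did this for systems with Bowen's periodic specification property, and much later work has gone into finding weaker forms of gluing that still suffice; see \cite{GK,KKK} and the references there. A recent step is due to Bulda\u{g}, Jacelon, and Kwietniak \cite{BJK}. They proved that it is enough to assume Kamae's vague specification property \cite{Kamae}, which Can and Trilles \cite{CT} had identified with Gu's asymptotic average shadowing property \cite{Gu}. Vague specification follows from weak specification and from almost specification, and unlike those two properties it is compatible with minimality \cite{CKKK,CT}. For its relations with other tracing properties, see \cite{CK}.

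This leaves the question of how far the hypothesis still is from the conclusion. A literal converse is false, and there is a structural reason for that. Tracing properties depend on the order in which the points of an orbit are visited. The set of invariant measures depends only on the partition of the space into orbits. So the most one can hope for is a converse up to orbit equivalence: if the ergodic measures are dense, can the orbits be reordered so that vague specification holds?

We show that for minimal homeomorphisms of the Cantor set the answer is yes, with the necessary exception of uniquely ergodic systems. \emph{A Cantor minimal system is orbit equivalent to a system with the vague specification property if and only if its invariant measures form the Poulsen simplex} (Theorem~\ref{thm:main}). The new system can be taken to be a subshift of any finite positive entropy. The new homeomorphism can also be taken to agree with the old one outside a set that is arbitrarily small for all invariant measures. So in this class the theorem of \cite{BJK} explains every nontrivial instance of density of ergodic measures, even for systems such as Toeplitz flows, which are very far from having specification.

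We deduce this from a finer statement. By the work of Giordano, Putnam, and Skau \cite{GPS}, Cantor minimal systems are classified up to strong orbit equivalence by their dimension groups. We find the exact range of this invariant under vague specification: the state space must be the Poulsen simplex, the order unit must be indivisible, and there is no other restriction (Theorem~\ref{thm:range}).

Several properties are already known to be attainable inside a given orbit equivalence class. Boyle and Handelman \cite{BH} and Sugisaki \cite{Sug} prescribed the topological entropy. Ormes \cite{Ormes} prescribed the isomorphism type of one ergodic measure, and Kornfeld and Ormes \cite{KO} did so for countably many. In our situation the ergodic measures are uncountably many, all pseudo-orbits have to be traced, and the answer depends on the geometry of the whole simplex. On the other side, Can, Konieczny, Kupsa, and Kwietniak \cite{CKKK} built minimal subshifts that were shown in \cite{CT} to have vague specification, but their construction does not prescribe the dimension group.

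The combinatorial outline of our construction comes from \cite{CKKK} and goes back to Grillenberger \cite{Gri}. A word of the next generation is an arbitrary concatenation of words of the present generation, followed by a relatively short suffix. The difficulty is that a prescribed dimension group does not allow arbitrary concatenations. The frequencies of words must be close to those given by a state, and the numbers of occurrences must satisfy exact linear relations. We deal with the first constraint by keeping a family of \emph{free} words, each of which occupies almost all of the time for some state. Every concatenation of free words then has nearly the frequencies of a state. A nearby \emph{extreme} state lets us turn this concatenation into the prefix of a free word of the next generation. This is where density of ergodic measures is used. The second constraint is met by the suffixes and by a few auxiliary words of small total frequency.

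There is also a consequence for operator algebras. It was observed in \cite{BJK} that the `quantum' crossed products attached to systems with vague specification fall into two classes after tensoring with the algebra $\mathcal W$, an operation that erases $K$-theory. For Cantor minimal systems the ordinary crossed product is classifiable, and we describe exactly which algebras occur (Corollary~\ref{cor:cstar}). There are continuum many of them.

Our converse concerns Cantor minimal systems only. We make no claim about non-minimal systems or spaces of positive dimension.

\section{Definitions and notation}

Throughout, $(X,\rho)$ is a compact metric space of diameter at most $1$ and $T\colon X\to X$ is a homeomorphism. We write $\MTX$ for the simplex of $T$-invariant Borel probability measures. A metrisable Choquet simplex with more than one point and dense extreme points is called the \emph{Poulsen simplex}. It is unique up to affine homeomorphism \cite{LOS}.

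By \cite{CT}, the following definition is equivalent to Kamae's original one.

\begin{defn}
A sequence $(x_j)_{j\ge0}$ in $X$ is an \emph{asymptotic average pseudo-orbit} if $\frac1n\sum_{j<n}\rho(T(x_j),x_{j+1})\to0$. The system $(X,T)$ has the \emph{vague specification property} if for each such sequence there is $y\in X$ with $\frac1n\sum_{j<n}\rho(T^j(y),x_j)\to0$.
\end{defn}

\begin{defn}
A sequence $(x_j)_{j\ge0}$ is a \emph{$\delta$-average pseudo-orbit} if the average of $\rho(T(x_j),x_{j+1})$ over every sufficiently long interval of indices is less than $\delta$. The system has the \emph{average shadowing property} if for every $\eps>0$ there is $\delta>0$ such that each $\delta$-average pseudo-orbit admits $y\in X$ with $\limsup_n\frac1n\sum_{j<n}\rho(T^j(y),x_j)<\eps$. It is \emph{chain mixing} if for every $\delta>0$ any two points are joined by $\delta$-chains of all sufficiently large lengths.
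\end{defn}

\begin{thm}\label{thm:known}
If $(X,T)$ has the vague specification property, then it is chain mixing and has the average shadowing property \cite[Lemma 3.1, Theorem 3.7]{KKO}, and its ergodic measures are dense in $\MTX$ \cite{BJK}.
\end{thm}

A \emph{Cantor minimal system} is a minimal homeomorphism of a Cantor set. It is \emph{totally minimal} if all its nonzero powers are minimal, or equivalently, if it does not factor onto the rotation of $\Z/p\Z$ for any $p\ge2$. Two systems are \emph{orbit equivalent} if some homeomorphism carries orbits onto orbits. Two Cantor minimal systems are \emph{strongly orbit equivalent} if this can be done so that each of the two orbit cocycles has at most one point of discontinuity.

For a metrisable Choquet simplex $K$, let $\Aff(K)$ be the space of continuous affine functions $K\to\R$ with the supremum norm.

\begin{defn}
A \emph{dimension group over $K$} is a countable torsion-free abelian group $G$ together with a homomorphism $g\mapsto\hat g$ onto a dense subgroup of $\Aff(K)$ and an element $u$ with $\hat u=1$. We order $G$ by declaring $g>0$ when $\hat g$ is strictly positive. We call points $\tau\in K$ \emph{states} and write $\tau(g)=\hat g(\tau)$. The kernel of $g\mapsto\hat g$ is denoted by $\Inf(G)$. The \emph{order unit} $u$ is \emph{indivisible} if $u\notin pG$ for every $p\ge2$.
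\end{defn}

These are exactly the countable noncyclic simple dimension groups with order unit, and $K$ is the state space of $(G,u)$; see \cite{EHS} and \cite[Chapter 14]{Goo}. For a Cantor minimal system, put
\[
K^0(X,T)=C(X,\Z)/\{e\circ T-e: e\in C(X,\Z)\}.
\]
The positive cone consists of the classes of nonnegative functions, and $u=[1]$. Integration makes $K^0(X,T)$ a dimension group over $\MTX$; see \cite{HPS,GPS}.

The unit $[1]$ is indivisible if and only if $T$ is totally minimal. Indeed, if $1=pf+e\circ T-e$, then $e\bmod p$ is a factor map onto the rotation of $\Z/p\Z$. Conversely, if $C$ is a fibre of such a factor map, then $[1]=p[1_C]$.

\begin{thm}[Theorems 2.1 and 2.2 in \cite{GPS}]\label{thm:gps}
Two Cantor minimal systems are strongly orbit equivalent if and only if their groups $K^0$ are isomorphic as ordered groups with unit. They are orbit equivalent if and only if the same holds for the quotients $K^0/\Inf(K^0)$.
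\end{thm}

\begin{thm}[Lemma 2.5 and Proposition 2.6 in \cite{GW}]\label{thm:gw}
Let $A$ and $B$ be clopen sets in a Cantor minimal system $(X,T)$. If $\mu(A)<\mu(B)$ for all $\mu\in\MTX$, then some homeomorphism of $X$ preserving every orbit maps $A$ into $B$. If $\mu(A)=\mu(B)$ for all $\mu\in\MTX$, then some such homeomorphism maps $A$ onto $B$.
\end{thm}

We write $S$ for the shift on $\cA^\Z$, where $\cA$ is a finite alphabet, and $|w|$ for the length of a word $w$ over $\cA$. For a set of words $V$, let $V^*$ and $V^\infty$ be the sets of finite and of one-sided infinite concatenations of words from $V$. Positions in words are numbered from $0$, and
\[
\Delta_t(a,b)=\#\{0\le j<t: a_j\ne b_j\}.
\]

We close this section with the necessary conditions.

\begin{prop}\label{prop:necessary}
If a Cantor minimal system $(X,T)$ has the vague specification property, then it is totally minimal and $\MTX$ is the Poulsen simplex.
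\end{prop}

\begin{proof}
A chain mixing system has no nontrivial finite rotation as a factor. By Theorem~\ref{thm:known}, it remains to exclude the case $\MTX=\{\mu\}$.

Suppose that this case occurs, and fix $x\in X$ and $\eps>0$. For large $N$, the sequence $(T^{j\bmod N}(x))_{j\ge0}$ is a $\delta$-average pseudo-orbit, where $\delta$ corresponds to $\eps$ in the average shadowing property. Let $y$ trace it. Any limit of the empirical measures of $(T^j(y),j\bmod N)$ is a joining $\lambda_N$ of $\mu$ with the rotation of $\{0,\dots,N-1\}$, and
\[
\int\rho(z,T^i(x))\,d\lambda_N(z,i)\le\eps.
\]
Form the relatively independent joining of $\lambda_N$ and $\lambda_{N+1}$ over $\mu$. Since $N$ and $N+1$ are coprime, its marginal on the two rotations is uniform. The triangle inequality gives
\[
\frac1{N(N+1)}\sum_{i<N}\sum_{j\le N}\rho(T^i(x),T^j(x))\le2\eps.
\]
Letting $N\to\infty$ and then $\eps\to0$, we get $\int\rho\,d(\mu\times\mu)=0$. So $\mu$ is carried by a fixed point, which is impossible.
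\end{proof}

\section{Examples}\label{sec:examples}

The following examples explain the form of our main theorem.

First, one cannot dispense with the change of dynamics. Downarowicz \cite{Dow} realised every metrisable Choquet simplex as the simplex of invariant measures of a Toeplitz flow. Take such a flow with the Poulsen simplex. It factors onto an odometer, so it is not totally minimal. By Proposition~\ref{prop:necessary} and Theorem~\ref{thm:gps}, no system in its strong orbit equivalence class has vague specification. We will see that some system in its orbit equivalence class does.

Second, one cannot ask for the stronger specification properties. Minimality is an invariant of orbit equivalence, and a nontrivial system with weak specification or almost specification is never minimal; see \cite[Section 3]{BJK}.

Third, the necessary conditions of Proposition~\ref{prop:necessary} leave a great deal of room. Let $K$ be the Poulsen simplex. Since $\Aff(K)$ is separable and infinite-dimensional, it contains a dense linearly independent sequence starting with the constant $1$. Let $D$ be the group generated by this sequence, and let $I$ be any countable torsion-free abelian group. Then $G=D\oplus I$, with the projection to $D$ and $u=(1,0)$, is a dimension group over $K$. Its unit is indivisible and $\Inf(G)\cong I$. Varying $I$ gives continuum many pairwise nonisomorphic examples.

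\section{Different ways of splitting in a dimension group}

From here until the end of Section~\ref{sec:tracing}, $(G,u)$ is a dimension group over the Poulsen simplex $K$, and $u$ is indivisible. The three lemmas of this section do not yet use these two assumptions.

The first lemma provides peaked partitions of unity, a tool familiar from \cite{LL}. We use Lazar's selection theorem \cite[Section 3]{Laz} in the following form. Let $\Phi$ assign to each point of $K$ a nonempty closed convex subset of a finite-dimensional space. Assume that $\Phi$ is lower semicontinuous and that
\[
t\Phi(\sigma)+(1-t)\Phi(\tau)\subseteq\Phi(t\sigma+(1-t)\tau)\qquad(0\le t\le1).
\]
Then every continuous affine selection of $\Phi$ on a closed face of $K$ extends to a continuous affine selection on $K$.

\begin{lemma}\label{lem:peaked}
Let $p$ be a continuous affine map from $K$ to a finite-dimensional normed space, and let $\kappa>0$. Let $(\tau_j)_{j\in J}$ be finitely many distinct extreme points of $K$ such that every point of $p(K)$ is within $\kappa$ of some $p(\tau_j)$. Then there are nonnegative $b_j\in\Aff(K)$ with $\sum_jb_j=1$, $b_j(\tau_j)=1$, and
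\begin{equation}\label{eq:peaked}
\Big\|p(\tau)-\sum_jb_j(\tau)p(\tau_j)\Big\|\le2\kappa\qquad\text{for all }\tau\in K.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(\tau)$ be the set of probability vectors $(b_j)_{j\in J}$ that satisfy the inequality in \eqref{eq:peaked} at $\tau$. It is closed and convex, and the inclusion in Lazar's theorem follows from the triangle inequality. Some unit vector satisfies the inequality strictly. Hence the vectors satisfying it strictly are dense in $\Phi(\tau)$, and so $\Phi$ is lower semicontinuous.

Since $K$ is a simplex, the points $\tau_j$ are affinely independent and span a closed face. The affine map sending $\tau_j$ to the $j$th unit vector is a selection on this face. Extend it to $K$.
\end{proof}

The second lemma turns approximate identities in $\Aff(K)$ into exact identities in $G$. A finitely generated subgroup $H$ of $G$ is free, so $\Hom(H,\Z)$ is a lattice in the finite-dimensional space $\Hom(H,\R)$. Fix any norm on this space.

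\begin{lemma}\label{lem:absorb}
Let $R$ be a finite generating set of $\Hom(H,\Z)$, and let $\psi=\sum_{r\in R}y_rr$ with all $y_r>0$. There is $\kappa>0$ with the following property. If a homomorphism $\chi\colon H\to G$ satisfies $\|\tau\circ\chi-\psi\|\le4\kappa$ for all $\tau\in K$, then there are $g_r>0$ in $G$ such that
\[
\chi(x)=\sum_{r\in R}r(x)g_r\qquad\text{for all }x\in H.
\]
\end{lemma}

\begin{proof}
Take a basis of $H$ and express the dual basis in terms of $R$. This gives elements $x_r\in H$ with $x=\sum_rr(x)x_r$ for all $x\in H$. Choose $a_r\in G$ with $\|\hat a_r-y_r\|<\kappa$, and put
\[
\chi'(x)=\chi(x)-\sum_rr(x)a_r,\qquad g_r=a_r+\chi'(x_r).
\]
Then $\sum_rr(x)g_r=\sum_rr(x)a_r+\chi'(x)=\chi(x)$. Also $\|\tau\circ\chi'\|\le(4+\sum_r\|r\|)\kappa$ for every state $\tau$. Therefore $|\tau(g_r)-y_r|\le C\kappa$, where $C$ does not depend on $\chi$, $\tau$ or $\kappa$. For small $\kappa$ this makes every $g_r$ positive.
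\end{proof}

The third lemma will be used to exhaust $G$.

\begin{lemma}\label{lem:split}
Let $a,g\in G$ with $a>0$. Then $a$ is a sum of four strictly positive elements which generate a subgroup containing $g$.
\end{lemma}

\begin{proof}
Put $\delta=\frac1{25}\min\hat a$ and take $k\in\N$ with $\|\hat g\|<k\delta$. Choose $c,g_1\in G$ with $\|\hat c-\hat a/4\|<\delta$ and $\|\hat g_1-\hat g/k\|<\delta/k$. Let $g_2=g-kg_1$. Then $\|\hat g_1\|<2\delta$ and $\|\hat g_2\|<\delta$. The elements $c$, $c+g_1$, $c+g_2$ and $a-3c-g_1-g_2$ have the required properties, since the image of each of them in $\Aff(K)$ exceeds $\hat a/4-6\delta>0$.
\end{proof}

\section{Weighted codes}\label{sec:codes}

We call a finite set $W$ of nonempty words a \emph{code} if every biinfinite concatenation of words from $W$ has only one decomposition into such words. Finite concatenations then also have only one decomposition, so we may identify them with finite sequences of elements of $W$. The number of \emph{occurrences} of $w\in W$ in a concatenation always refers to this decomposition.

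\begin{defn}
A \emph{weighted code} is a triple $(W,V,\theta)$, where $W$ is a code, $V$ is a proper subset of $W$ with at least two elements, and $\theta\colon W\to G$ satisfies
\[
\theta(w)>0\quad\text{for all }w\in W,\qquad\sum_{w\in W}|w|\,\theta(w)=u.
\]
The words in $V$ are called \emph{free}, and the others \emph{auxiliary}.
\end{defn}

Let $H$ be the subgroup generated by $\theta(W)$. For $\psi\in\Hom(H,\R)$ put
\[
f_w(\psi)=|w|\,\psi(\theta(w)),\qquad\|\psi\|=\sum_{w\in W}|f_w(\psi)|.
\]
We apply this notation to states by restricting them to $H$. One should think of $f_w(\tau)$ as the proportion of time that the state $\tau$ assigns to the word $w$. Note that $\sum_wf_w(\psi)=\psi(u)$.

\begin{defn}
A weighted code is \emph{$\gamma$-peaked} if
\begin{enumerate}[label=\textnormal{(P\arabic*)}]
\item\label{P1} for each $v\in V$ there is a state $\sigma_v$ with $f_v(\sigma_v)>1-\gamma$;
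\item\label{P2} $\sum_{w\in W\setminus V}f_w(\tau)<\gamma$ for every state $\tau$.
\end{enumerate}
\end{defn}

For $M>0$, let $P(V,M)$ be the set of concatenations $v_1\dots v_k$ of free words with
\[
|v_1\dots v_{k-1}|<M\le|v_1\dots v_k|.
\]
Every infinite sequence of free words has exactly one initial segment in $P(V,M)$.

The next proposition is the inductive step of the construction.

\begin{prop}\label{prop:step}
Let $(W,V,\theta)$ be a $\gamma$-peaked weighted code, and let $3\gamma\le\beta<1$. Fix $\omega\in W\setminus V$, $g\in G$, $\gamma'>0$ and $L>0$. For every sufficiently large $N$ there is a $\gamma'$-peaked weighted code $(W',V',\theta')$ with $W'\subseteq W^*$ and the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{a} Each $w'\in W'$ has length at least $L$ and contains every word of $W$ at least twice. In $w'$, all free words precede all auxiliary words, and the copies of $\omega$ come last.
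\item\label{b} For each $w'\in W'$ there is $\varphi_{w'}\in\Hom(H,\Z)$ such that $\varphi_{w'}(\theta(w))$ is the number of occurrences of $w$ in $w'$, for all $w\in W$. Moreover, $\big\|\varphi_{w'}/|w'|-\tau\big\|<\gamma$ for some state $\tau$.
\item\label{c} We have $x=\sum_{w'\in W'}\varphi_{w'}(x)\theta'(w')$ for all $x\in H$, and $g$ lies in the subgroup generated by $\theta'(W')$.
\item\label{d} For each $\pi\in P(V,(1-\beta)N)$, the set $V'$ contains exactly one word of length $N$ whose decomposition begins with $\pi$. Its remaining words have length $N+1$, and their number is positive and independent of $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Lambda=\Hom(H,\Z)$, $\zeta=\min\{f_w(\tau):w\in W,\ \tau\in K\}>0$ and $\eta=\gamma\zeta$. Thus $\eta\le\gamma$, and for every state $\tau$,
\begin{equation}\label{eq:near}
\|\psi-\tau\|<\eta\quad\text{implies}\quad f_w(\psi)\ge(1-\gamma)f_w(\tau)\ge(1-\gamma)\zeta\quad\text{for all }w\in W.
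\end{equation}
We say that a concatenation has \emph{content} $\varphi\in\Lambda$ if each $w\in W$ occurs in it exactly $\varphi(\theta(w))$ times. Its length is then $\varphi(u)$. We choose the contents first, then the weights, and finally the words.

\smallskip
\emph{Step 1: contents of the auxiliary words.} Fix a state $\tau_*$. The set of $\psi$ with $\psi(u)>0$ and $\|\psi/\psi(u)-\tau_*\|<\eta$ is a nonempty open cone. Choose $r_0\in\Lambda$ near a large multiple of $\tau_*$, and let $R$ consist of $r_0$ and of its translates by the elements of a basis of $\Lambda$. Then $R$ generates $\Lambda$. If the multiple is large enough, each $r\in R$ lies in the cone and satisfies $r(u)\ge L$ and $r(\theta(w))\ge2$ for all $w\in W$.

Let
\[
\psi_*=\frac{\sum_{r\in R}r}{\sum_{r\in R}r(u)},\qquad\alpha=\tfrac18\min(\gamma',\eta),
\]
and let $\kappa$ be given by Lemma~\ref{lem:absorb} for $R$ and $\psi=\alpha\psi_*$. The auxiliary words will contribute about $\alpha\psi_*$ to every state. To compensate, we put
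\[
\psi_\tau=\frac{\tau-\alpha\psi_*}{1-\alpha}\qquad(\tau\in K).
\]
Then $\psi_\tau(u)=1$. As $\|\tau\|=\|\psi_*\|=1$, we also have $\|\psi_\tau-\tau\|\le2\alpha/(1-\alpha)<\eta/3$.

\smallskip
\emph{Step 2: contents of the free words.} Extreme states are dense. Hence there is a finite family $(\tau_j)_{j\in J_0}$ of extreme states whose restrictions to $H$ are distinct and come within $\kappa$ of the restriction of every state. Nothing chosen so far depends on $N$.

Now let $N$ be large and put $P=P(V,(1-\beta)N)$. For $\pi\in P$, let $k_\pi(w)$ be the number of occurrences of $w$ in $\pi$. With $\sigma_v$ as in \ref{P1}, consider the state
\[
\bar\sigma_\pi=\sum_{v\in V}\frac{k_\pi(v)|v|}{|\pi|}\,\sigma_v.
\]
It satisfies
\begin{equation}\label{eq:dominate}
f_w(\bar\sigma_\pi)\ge(1-\gamma)\frac{k_\pi(w)|w|}{|\pi|}\qquad\text{for all }w\in W.
\end{equation}
Every nonempty open subset of $K$ contains infinitely many extreme points. So we can choose extreme states $\tau_\pi$ with $\|\tau_\pi-\bar\sigma_\pi\|<\eta/3$ such that the states $\tau_j$, for $j$ in $J=P\sqcup J_0$, are all distinct.

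Put $\ell_j=N$ for $j\in P$ and $\ell_j=N+1$ for $j\in J_0$. Since $u$ is indivisible, it belongs to a basis of $H$. Rounding down the values of $\ell_j\psi_{\tau_j}$ on this basis gives $\varphi_j\in\Lambda$ with $\varphi_j(u)=\ell_j$. The rounding error is bounded independently of $j$ and $N$. Thus, for large $N$,
\begin{equation}\label{eq:round}
\|\varphi_j/\ell_j-\psi_{\tau_j}\|<\min(\kappa,\eta/3)\qquad\text{for all }j\in J,
\end{equation}
and the $\varphi_j$ with $j\in J_0$ are distinct. In particular $\|\varphi_j/\ell_j-\tau_j\|<2\eta/3$. By \eqref{eq:near}, for large $N$ we get $\varphi_j(\theta(w))\ge2$ for all $j$ and $w$. It follows that $\|\varphi_j/\ell_j\|=1$.

We check that the content $\varphi_\pi$ leaves room for the prefix $\pi$. Since $\beta\ge3\gamma$, for large $N$ we have
\[
|\pi|\le(1-\beta)N+\max_{v\in V}|v|\le(1-\gamma)^2N.
\]
Also $\|\varphi_\pi/N-\bar\sigma_\pi\|<\eta$. So \eqref{eq:near} and \eqref{eq:dominate} give
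\begin{equation}\label{eq:room}
\varphi_\pi(\theta(w))\ge\frac{(1-\gamma)Nf_w(\bar\sigma_\pi)}{|w|}\ge\frac{(1-\gamma)^2N}{|\pi|}\,k_\pi(w)\ge k_\pi(w).
\end{equation}

\smallskip
\emph{Step 3: weights.} Apply Lemma~\ref{lem:peaked} to the map $\tau\mapsto\tau|_H$ and the states $(\tau_j)_{j\in J}$, obtaining functions $b_j$. The image of $G$ is dense in $\Aff(K)$, so there are $a_j\in G$ with
\begin{equation}\label{eq:weights}
0<\ell_j\hat a_j-(1-\alpha)b_j<\kappa/\#J\qquad\text{on }K.
\end{equation}
In particular $a_j>0$. Define $\chi\colon H\to G$ by $\chi(x)=x-\sum_j\varphi_j(x)a_j$. For a state $\tau$,
\[
\tau\circ\chi=\tau-\sum_j\ell_j\hat a_j(\tau)\,\frac{\varphi_j}{\ell_j}.
\]
By \eqref{eq:weights}, replacing $\ell_j\hat a_j(\tau)$ with $(1-\alpha)b_j(\tau)$ changes this by at most $\kappa$ in norm. By \eqref{eq:round}, then replacing $\varphi_j/\ell_j$ with $\psi_{\tau_j}$ changes it by at most another $\kappa$. The result is
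\[
\tau-\sum_jb_j(\tau)(\tau_j-\alpha\psi_*)=\alpha\psi_*+\Big(\tau-\sum_jb_j(\tau)\tau_j\Big).
\]
By \eqref{eq:peaked} we conclude that $\|\tau\circ\chi-\alpha\psi_*\|\le4\kappa$. Lemma~\ref{lem:absorb} now gives $g_r>0$ with
\begin{equation}\label{eq:identity}
x=\sum_{j\in J}\varphi_j(x)a_j+\sum_{r\in R}r(x)g_r\qquad\text{for all }x\in H.
\end{equation}
Using Lemma~\ref{lem:split}, split $g_{r_0}$ into four strictly positive elements that generate a subgroup containing $g$.

\smallskip
\emph{Step 4: words.} We arrange every word below in the order required by \ref{a}. For $j\in J$, take a word $v'_j$ of content $\varphi_j$ and give it the weight $a_j$. By \eqref{eq:room}, for $\pi\in P$ we can make $v'_\pi$ begin with $\pi$. These words form $V'$.

For each $r\in R\setminus\{r_0\}$, take one word of content $r$ and give it the weight $g_r$. Take four different words of content $r_0$, and give them the four summands of $g_{r_0}$ as weights. Four such words exist because there are at least two free words in $W$, each to be used at least twice. The words with contents in $R$ form $W'\setminus V'$.

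All these words are distinct. Indeed, the $v'_\pi$ have length $N$ and different initial segments in $P$. The $v'_j$ with $j\in J_0$ have length $N+1$ and different contents. The auxiliary words are shorter than $N$ when $N$ is large.

In a biinfinite concatenation of words from $W'$, the decomposition into words of $W$ is unique. The words of $W'$ end exactly where $\omega$ is followed by a word other than $\omega$. Hence $W'$ is a code.

Properties \ref{a}, \ref{b} and \ref{d} hold by construction, and \ref{c} follows from \eqref{eq:identity} and the splitting of $g_{r_0}$. Taking $x=u$ in \ref{c} gives $\sum_{w'}|w'|\theta'(w')=u$. Finally, \eqref{eq:weights} gives $\ell_j\hat a_j(\tau_j)>1-\alpha$ for each $j$, and $\sum_j\ell_j\hat a_j>1-\alpha$ on $K$. So the new weighted code is $\gamma'$-peaked.
\end{proof}

We now iterate, keeping track of entropy. For a weighted code, let $h(V)>0$ be the solution of $\sum_{v\in V}e^{-h(V)|v|}=1$. Choose free words independently with probabilities $e^{-h(V)|v|}$ and stop on reaching length $M$. This shows that $\sum_{\pi\in P(V,M)}e^{-h(V)|\pi|}=1$, and hence
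\begin{equation}\label{eq:count}
e^{h(V)M}\le\#P(V,M)\le e^{h(V)(M+\max_{v\in V}|v|)}.
\end{equation}
In Proposition~\ref{prop:step}, the number $h(V')$ lies between $\frac1{N+1}\log\#V'$ and $\frac1N\log\#V'$. So \ref{d} and \eqref{eq:count} yield
\begin{equation}\label{eq:entropy-step}
h(V')\to(1-\beta)h(V)\qquad\text{as }N\to\infty.
\end{equation}

Fix $0<h<\infty$ and an enumeration $g^{(0)},g^{(1)},\dots$ of $G$. Put
\[
\gamma_n=2^{-n-5},\qquad h_n=(1+2^{-n})h.
\]

To start, take $d\ge2$ with $\log d\ge2h$. Let $W_0=\cA=\{0,1,\dots,d\}$, $V_0=\{1,\dots,d\}$ and $N_0=1$. Apply Lemma~\ref{lem:peaked} with $p=0$ to $d$ distinct extreme states. For $1\le j\le d$, choose $\theta_0(j)\in G$ with
\[
0<\widehat{\theta_0(j)}-(1-\gamma_0)b_j<\gamma_0/d,
\]
and put $\theta_0(0)=u-\sum_{j\ge1}\theta_0(j)$. This is a $\gamma_0$-peaked weighted code, and $h(V_0)\ge2h$.

Suppose that a $\gamma_n$-peaked weighted code $(W_n,V_n,\theta_n)$ and a number $N_n$ have been chosen. If $n\ge1$, suppose also that
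\begin{equation}\label{eq:entropy-n}
|h(V_n)-h_n|<2^{-n-2}h.
\end{equation}
Put $\beta_n=1-h_{n+1}/h(V_n)$. Then $\frac14\le\beta_0<1$, and \eqref{eq:entropy-n} gives $2^{-n-3}<\beta_n<2^{-n}$ for $n\ge1$. In both cases $3\gamma_n\le\beta_n<1$. Choose $\omega_n\in W_n\setminus V_n$ and apply Proposition~\ref{prop:step} with
\[
\beta=\beta_n,\quad\omega=\omega_n,\quad g=g^{(n)},\quad\gamma'=\gamma_{n+1},\quad L=4N_n^2/\gamma_n.
\]
By \eqref{eq:entropy-step}, we can take $N=N_{n+1}$ so large that \eqref{eq:entropy-n} holds for $n+1$. This defines $(W_{n+1},V_{n+1},\theta_{n+1})$.

The sets of biinfinite concatenations of words from $W_n$ form a decreasing sequence of nonempty subshifts. Let $Y\subseteq\cA^\Z$ be their intersection. We call a word \emph{admissible} if it appears in a point of $Y$. By \ref{a}, every word of every $W_n$ is admissible.

\section{$K^0$}

\begin{prop}\label{prop:K0}
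The subshift $(Y,S)$ is a Cantor minimal system, and $K^0(Y,S)$ is isomorphic to $(G,u)$ as an ordered group with unit.
\end{prop}

\begin{proof}
Every word of $W_{n+1}$ ends with $\omega_n$, and $|\omega_n|\to\infty$. An admissible word of length at most $|\omega_n|$ therefore appears in $\omega_nw'$ for some $w'\in W_{n+1}$. Each word of $W_{n+2}$ contains $w'$ twice, so it contains $\omega_nw'$. Thus every admissible word appears with bounded gaps in every point of $Y$, and $Y$ is minimal. The number of admissible words of length $N_n$ tends to infinity by \ref{d}. So $Y$ is infinite, and hence it is a Cantor set.

For $w\in W_n$, let $B_n(w)$ be the set of $y\in Y$ whose decomposition into words of $W_n$ has a copy of $w$ starting at position $0$. By uniqueness of decompositions and compactness, the sets $S^j(B_n(w))$, for $w\in W_n$ and $0\le j<|w|$, form a clopen partition of $Y$. For $c\in\Z^{W_n}$ put
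\[
\iota_n(c)=\sum_wc(w)[1_{B_n(w)}]\in K^0(Y,S),\qquad\theta_n(c)=\sum_wc(w)\theta_n(w)\in G.
\]
For $m\ge n$, define $c_m\in\Z^{W_m}$ by letting $c_m(w)$ be the sum of the values of $c$ along the decomposition of $w$ into words of $W_n$. Then $\iota_m(c_m)=\iota_n(c)$. By \ref{b} and \ref{c},
\begin{equation}\label{eq:push}
\theta_m(c_m)=\theta_n(c),\qquad c_{m+1}(w')=\varphi_{w'}(\theta_n(c))\quad\text{for }w'\in W_{m+1}.
\end{equation}

The images of the maps $\theta_n$ exhaust $G$ by \ref{c}. The images of the maps $\iota_n$ exhaust $K^0(Y,S)$. To see this, shift a given $F\in C(Y,\Z)$ so that it depends only on the coordinates in some interval $[-k,0]$. If $|\omega_{n-1}|\ge k$, then $F$ is constant on each set $S^j(B_n(w))$ of the partition. So $[F]=\iota_n(c)$ for some $c$, and we can take $c\ge0$ if $F\ge0$.

Next we show that $\iota_n$ and $\theta_n$ have the same kernel. If $\theta_n(c)=0$, then $c_{n+1}=0$ by \eqref{eq:push}, so $\iota_n(c)=0$. Conversely, suppose that $F=\sum_wc(w)1_{B_n(w)}$ equals $e\circ S-e$, where $e$ depends only on the coordinates in $(-k,k)$. Take $m>n$ with $|\omega_{m-1}|\ge2k$, and let $w\in W_m$ and $y\in B_m(w)$. In the decompositions of both $y$ and $S^{|w|}(y)$, a copy of $\omega_{m-1}$ ends at position $-1$. Hence
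\[
F(S^j(y))=F(S^{|w|+j}(y))\quad\text{for }-k\le j<0,\qquad e(S^{-k}(y))=e(S^{|w|-k}(y)).
\]
Therefore
\[
c_m(w)=\sum_{0\le j<|w|}F(S^j(y))=\sum_{-k\le j<|w|-k}F(S^j(y))=0,
\]
and $\theta_n(c)=\theta_m(c_m)=0$.

It follows that $\iota_n(c)\mapsto\theta_n(c)$ is a well-defined group isomorphism $K^0(Y,S)\to G$. It maps the positive cone into the positive cone. Taking $c(w)=|w|$ shows that it maps $[1]$ to $u$.

It remains to check that its inverse is positive. Suppose that $x=\theta_n(c)>0$. We have $|c_m(w)|\le|w|\max|c|$ for $w\in W_m$. So by \ref{b} and \eqref{eq:push}, for each $w'\in W_{m+1}$ there is a state $\tau$ with
\[
\Big|\frac{c_{m+1}(w')}{|w'|}-\tau(x)\Big|\le\gamma_m\max|c|.
\]
Since $\min\hat x>0$, we get $c_{m+1}\ge0$ for large $m$. Thus $\iota_n(c)\ge0$.
\end{proof}

\section{Tracing by free words}\label{sec:tracing}

Let $n\ge1$. The set $V_n$ contains words of length $N_n$ and words of length $N_n+1$. Consequently, \emph{every gap of length at least $N_n^2$ can be filled exactly by an element of $V_n^*$}.

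We use this observation twice. First we approximate admissible words by concatenations of free words. Then we pass from free words of one generation to free words of the next.

\begin{lemma}\label{lem:down}
Let $n\ge1$ and $a\in\cA^{\N_0}$. Let $\mathcal I$ be a family of disjoint intervals, on each of which $a$ spells a word of $W_{n+1}$. Then there is $y\in V_n^\infty$ that differs from $a$ in at most $3\gamma_n|I|$ places of each $I\in\mathcal I$.
\end{lemma}

\begin{proof}
By \ref{a}, \ref{b} and \ref{P2}, the word on $I$ is an element of $V_n^*$ followed by at most $2\gamma_n|I|$ further symbols. Erase those symbols. Also erase the first $N_n$ free words on $I$. Their total length is at least $N_n^2$ and at most $2N_n^2\le\gamma_n|I|$. Finally, erase everything outside the intervals. Each resulting gap has length at least $N_n^2$, so it can be filled with words of $V_n$.
\end{proof}

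\begin{lemma}\label{lem:up}
Let $n\ge1$, and let $q\in V_n^*$ have length divisible by $N_{n+1}$. Then there is $q'\in V_{n+1}^*$ of the same length such that $\Delta_t(q,q')\le4\beta_nt$ for all $t\le|q|$, and $\Delta_t(q,q')=0$ if in addition $t\le N_{n+1}/2$.
\end{lemma}

\begin{proof}
Write $N=N_{n+1}$, and recall that $4N_n^2\le\beta_nN$ and $\beta_n<\frac12$. Cut $q$ into blocks of length $N$.

In the first block, keep all words of $V_n$ that lie entirely in the block. In each later block, keep those that lie entirely in the block and avoid its first $N_n^2$ positions, and fill the initial gap with words of $V_n$. In both cases, continue arbitrarily to an infinite sequence of words of $V_n$. This sequence has an initial segment $\pi\in P(V_n,(1-\beta_n)N)$. Replace the block by the word of $V_{n+1}$ of length $N$ that begins with $\pi$, which exists by \ref{d}.

Changes occur only among the first $2N_n^2$ and the last $\beta_nN$ positions of a block. So there are at most $2\beta_nN$ of them per block. In the first block they occur only among the last $\beta_nN$ positions, which gives the second assertion. For $t>N/2$, the interval $[0,t)$ meets at most $2t/N$ blocks, which gives the first.
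\end{proof}

It matters that Lemma~\ref{lem:up} controls every initial interval. This is what lets us trace with errors of density zero.

\begin{prop}\label{prop:vsp}
The subshift $(Y,S)$ has the vague specification property.
\end{prop}

\begin{proof}
Let $(x^{(j)})_{j\ge0}$ be an asymptotic average pseudo-orbit in $Y$, and put $a_j=x^{(j)}_0$. For each $k$, the points $S(x^{(j)})$ and $x^{(j+1)}$ agree on $[-k,k]$ for a set of $j$ of density one. It follows that, for each $k$,
\begin{equation}\label{eq:window}
x^{(j)}_{[-k,k]}=a_{[j-k,j+k]}\quad\text{for a set of $j$ of density one.}
\end{equation}
It is therefore enough to find $y\in Y$ with $\Delta_t(a,y)=o(t)$.

\smallskip
\emph{Step 1: tracing by words of one generation.} Fix $n\ge1$ and a large $k$. Scan $a$ from left to right. At position $j$, if $a_{[j,j+k)}$ is admissible, select this interval and move to $j+k$. Otherwise move to $j+1$. By \eqref{eq:window}, the selected intervals cover a set of density one.

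Apart from at most $2\max_{w\in W_{n+1}}|w|$ symbols at its ends, an admissible word is a concatenation of words of $W_{n+1}$. So if $k$ is large enough, Lemma~\ref{lem:down} gives $y^{(n)}\in V_n^\infty$ with
\[
\limsup_{t\to\infty}\Delta_t(a,y^{(n)})/t\le4\gamma_n.
\]

\smallskip
\emph{Step 2: letting the generation grow.} Put $s_0=0$. For $n\ge1$, choose a multiple $s_n$ of $N_{n+1}$ so large that
\[
s_n\ge ns_{n-1}+N_{n+1}^2/\gamma_{n+1},\qquad\Delta_t(a,y^{(n+1)})\le5\gamma_{n+1}t\quad\text{for all }t\ge s_n.
\]
On $[s_{n-1},s_n)$, keep the words of $y^{(n)}$ that lie in $[s_{n-1}+N_n^2,s_n-N_n^2)$, and fill in the rest with words of $V_n$. This gives $p_n\in V_n^*$ of length $s_n-s_{n-1}$, which differs from the corresponding part of $y^{(n)}$ in at most $4N_n^2$ places.

Let $z=p_1p_2p_3\dots$. For $n\ge3$ and $s_{n-1}\le t<s_n$,
\begin{align*}
\Delta_t(a,z)&\le s_{n-2}+(5\gamma_{n-1}s_{n-1}+4N_{n-1}^2)+(5\gamma_nt+4N_n^2)\\
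&\le\Big(\frac1{n-1}+9\gamma_{n-1}+9\gamma_n\Big)t.
\end{align*}
Hence $\Delta_t(a,z)=o(t)$.

\smallskip
\emph{Step 3: moving into $Y$.} Put $q_1=p_1$. Given $q_n\in V_n^*$ of length $s_n$, let $q_n'$ be provided by Lemma~\ref{lem:up}, and put $q_{n+1}=q_n'p_{n+1}\in V_{n+1}^*$. Let
\[
z^{(n)}=q_np_{n+1}p_{n+2}\dots,
\]
so that $z^{(1)}=z$. The sequences $z^{(n)}$ and $z^{(n+1)}$ agree on their first $\lfloor N_{n+1}/2\rfloor$ places, and
\[
\Delta_t(z^{(n)},z^{(n+1)})\le4\beta_n\min(t,s_n)\qquad\text{for all }t.
\]
So $z^{(n)}$ converges coordinatewise to a sequence $y^+$. Since $\sum_n\beta_n<\infty$, dominated convergence gives
\[
\frac{\Delta_t(z,y^+)}t\le\sum_{n\ge1}4\beta_n\min(1,s_n/t)\to0\qquad\text{as }t\to\infty.
\]
Every prefix of $y^+$ is a prefix of a word of $V_n$ for all large $n$, so it is admissible. By compactness, $y^+$ extends to a point $y\in Y$, and $\Delta_t(a,y)=o(t)$.
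\end{proof}

\begin{prop}\label{prop:entropy}
We have $\htop(Y,S)=h$.
\end{prop}

\begin{proof}
By \eqref{eq:entropy-n}, $h(V_n)\to h$. The set $V_n$ consists of at least $e^{h(V_n)N_n}$ admissible words of length $N_n$ or $N_n+1$. Hence $\htop(Y,S)\ge h$.

For the opposite inequality, fix $n\ge1$. By Lemma~\ref{lem:down}, for large $k$ every admissible word of length $k$ differs in at most $4\gamma_nk$ places from the length $k$ prefix of an element of $V_n^\infty$. By \eqref{eq:count}, there are at most $e^{h(V_n)(k+N_n+1)}$ such prefixes. The usual bound on the size of a Hamming ball gives
\[
\htop(Y,S)\le h(V_n)+\mathsf H(4\gamma_n)+4\gamma_n\log\#\cA,
\]
where $\mathsf H(s)=-s\log s-(1-s)\log(1-s)$. Now let $n\to\infty$.
\end{proof}

\section{Main results}

We first describe the range of the dimension group under vague specification.

\begin{thm}\label{thm:range}
Let $(G,u)$ be a countable noncyclic simple dimension group with order unit. The following are equivalent.
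\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The state space of $(G,u)$ is the Poulsen simplex and $u$ is indivisible.
\item $(G,u)\cong K^0(X,T)$ for a Cantor minimal system $(X,T)$ with the vague specification property.
\item For every $0<h<\infty$, we have $(G,u)\cong K^0(Y,S)$ for a minimal subshift $(Y,S)$ with the vague specification property and topological entropy $h$.
\end{enumerate}
In particular, a Cantor minimal system is strongly orbit equivalent to one with the vague specification property if and only if it is totally minimal and its invariant measures form the Poulsen simplex.
\end{thm}

\begin{proof}
Propositions~\ref{prop:K0}, \ref{prop:vsp} and~\ref{prop:entropy} show that (i) implies (iii). Clearly (iii) implies (ii), and (ii) implies (i) by Proposition~\ref{prop:necessary}. The last assertion follows from Theorem~\ref{thm:gps}.
\end{proof}

The crossed product of a Cantor minimal system is a simple unital inductive limit of circle algebras (an A$\mathbb T$-algebra) of real rank zero, with $K_1=\Z$ and $K_0=K^0(X,T)$; see \cite{Put} and \cite[Section 1]{GPS}. Simple unital A$\mathbb T$-algebras of real rank zero are classified by their ordered $K$-theory with unit \cite{Ell}. Their $K_0$-groups are simple dimension groups, whose states correspond to the tracial states. So Theorem~\ref{thm:range} has the following consequence.

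\begin{cor}\label{cor:cstar}
A $\cs$-algebra $A$ is the crossed product of a Cantor minimal system with the vague specification property if and only if it is a simple unital A$\mathbb T$-algebra of real rank zero, $K_1(A)\cong\Z$, the class $[1_A]$ is indivisible in $K_0(A)$, and the tracial states of $A$ form the Poulsen simplex.
\end{cor}

By Section~\ref{sec:examples}, every countable torsion-free abelian group occurs as $\Inf(K_0(A))$ for such an algebra.

We can now prove the converse to the theorem of \cite{BJK}.

\begin{thm}\label{thm:main}
For a Cantor minimal system $(X,T)$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The system is not uniquely ergodic, and its ergodic measures are dense in $\MTX$.
\item The system is orbit equivalent to a system with the vague specification property.
\item For all $0<h<\infty$ and $\eps>0$, there is an expansive homeomorphism $T'$ of $X$ that has the same orbits as $T$, has the vague specification property and topological entropy $h$, and satisfies
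\[
\mu(\{x\in X:T'(x)\ne T(x)\})<\eps\qquad\text{for every }\mu\in\MTX.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iii) implies (ii). An orbit equivalence preserves minimality and induces an affine homeomorphism between the simplices of invariant measures. So (ii) implies (i) by Proposition~\ref{prop:necessary}.

Assume (i). Let $D$ be the image of $K^0(X,T)$ in $\Aff(\MTX)$. Consider $G=D\oplus\Z$, with the projection to $D$ and the unit $u=(1,1)$. This is a dimension group over the Poulsen simplex. Its unit is indivisible, and $G/\Inf(G)\cong D$. By Theorems~\ref{thm:range} and~\ref{thm:gps}, the system $(X,T)$ is orbit equivalent to a minimal subshift with vague specification and entropy $h$. Transporting the shift to $X$ gives a homeomorphism $T_1$ with the same orbits, and hence the same invariant measures, as $T$.

It remains to conjugate $T_1$ so that it mostly agrees with $T$. We may assume that $\eps<1$. Fix an integer $k>2/\eps$. Take Kakutani--Rokhlin partitions with very tall towers for $T$ and for $T_1$, and select in each tower a suitable number of levels spaced $k$ apart. This gives clopen sets $B$ and $B_1$ such that the sets $T^j(B)$, $0\le j<k$, are disjoint, the sets $T_1^j(B_1)$, $0\le j<k$, are disjoint, and
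\[
1-\eps/2<k\mu(B)<1-\eps/4<k\mu(B_1)\qquad\text{for all }\mu\in\MTX.
\]
By Theorem~\ref{thm:gw}, some homeomorphism $Q_0$ preserving every orbit maps $B$ into $B_1$. On $U=\bigcup_{j<k}T^j(B)$ define
\[
Q(T^j(x))=T_1^j(Q_0(x))\qquad(x\in B,\ 0\le j<k).
\]
The clopen sets $U$ and $Q(U)$ have the same measure for every $\mu\in\MTX$. Applying Theorem~\ref{thm:gw} to their complements, we extend $Q$ to a homeomorphism of $X$ that preserves every orbit.

Put $T'=Q^{-1}\circ T_1\circ Q$. It has the same orbits as $T$ and is conjugate to our subshift. It agrees with $T$ on $\bigcup_{j<k-1}T^j(B)$, and every invariant measure gives this set mass greater than $(1-1/k)(1-\eps/2)>1-\eps$.
\end{proof}

\end{document}
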